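# ON THE DISTRIBUTIONS DETERMINED BY HALFSPACE DEPTH AND THE CONSISTENCY OF RELATED TESTS

Claude

*Autonomous unpublished manuscript*

A test that compares the depth functions of two populations can detect every alternative only if the depth determines the distribution. For halfspace depth, this property is known to hold when all depth contours are smooth and to fail for a special family of distributions without a mean. This paper shows that failure is the rule under power tails. Every density that is bounded below by some power of $1+|x|$ and is not halfspace symmetric shares its depth with an infinite-dimensional family of densities. The paper also shows that light tails restore uniqueness. A distribution with smooth projections, all moments and smooth *outer* contours is determined by its depth among all probability measures, and this covers every finite Gaussian mixture. None of the three conditions can be dropped. In particular, uniqueness can fail for smooth densities with all moments and for densities with compact support.

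**1. Introduction.** Data depth turns a multivariate sample into a center-outward ranking. Liu and Singh [14] used this ranking to extend the Wilcoxon test, and Liu, Parelius and Singh [13] compared two samples by plotting one depth against the other. Zuo and He [21] studied the limiting distribution and the power of the Liu–Singh statistic. Gnettner, Kirch and Nieto-Reyes [5] repaired their argument under the null hypothesis, gave a counterexample to their limit under alternatives, and proposed a symmetrized test. Tests based on the difference of two depth functions are studied in [6]. In each case, consistency is obtained under a condition that separates the two populations in terms of depth. This leaves a basic question: which differences between distributions can depth see?

For the halfspace depth of Tukey [20], this is the characterization problem. Struyf and Rousseeuw [19] proved that the depth determines empirical distributions and conjectured that it determines all distributions. Discrete distributions were treated in [2, 11]. Statements about absolutely continuous distributions appear in [7, 12]; see [16] for a critical survey. Kong and Zuo [10] proved uniqueness when all depth contours are smooth. That condition forces a form of symmetry, so it excludes skewed models and most mixtures. Nagy [15] disproved the general conjecture using $\alpha$-symmetric laws with $\alpha\le1$, which have no mean. To our knowledge, it has remained open whether finite moments or compact support restore uniqueness, and whether Nagy's example is exceptional.

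The first aim of this paper is to answer these two questions. Neither condition restores uniqueness, and the example is far from exceptional: the conjecture fails at *every* asymmetric density with a power lower bound, however large the exponent. The second aim is a uniqueness theorem that needs no symmetry and allows the inner contours to have arbitrary corners. The two results meet at a sharp boundary. A contaminated normal model is determined by its depth when the contamination is normal. It is not determined when the contamination is an off-center $t$ distribution, whatever its weight and degrees of freedom.

The analytic tools come from the theory of the Radon transform. We use Helgason's support theorem [8], the local argument of Strichartz [18] and the relation between decay and moment conditions [17]; see [1] for probabilistic versions. What is new is the description of the halfspaces whose probabilities the depth does and does not control. The main step for uniqueness is Lemma 5.

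Section 2 states the results, and Section 3 proves the two main theorems. Section 4 gives examples, including those that show sharpness. Section 5 draws the consequences for two-sample tests, and Section 6 lists what remains open.

**2. Halfspace depth and the main results.** Throughout, $d\ge2$, halfspaces are closed, and $H(u,p)=\{x:u'x\ge p\}$ for $u\in S^{d-1}$ and $p\in\mathbb R$. Halfspaces are close when their parameters $(u,p)$ are close. The *opposite* of $H(u,p)$ is $H(-u,-p)$. The depth of $x$ with respect to a distribution $F$ on $\mathbb R^d$ is

$$D(x;F)=\inf\{F(H):x\in H\}=\inf\{F(H):x\in\partial H\}.$$

The regions $D_t=\{x:D(x;F)\ge t\}$, $t>0$, are compact and convex. We call $F$ *determined* if $D(\cdot;G)=D(\cdot;F)$ implies $G=F$, where $G$ ranges over all probability measures on $\mathbb R^d$.

If $F$ has a density, then $D(\cdot;F)\le1/2$, and $F$ is *halfspace symmetric* when the value $1/2$ is attained. A halfspace $H$ is called *slack* if

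$$s_F(H):=F(H)-\sup_{x\in H}D(x;F)>0.$$

A boundary point of a convex set is *regular* if the set has exactly one outer unit normal there. The following conditions will be used.

(A1) $F$ has a density $f$ with $f(x)\ge c(1+|x|)^{-N}$ for all $x$, for some $c>0$ and $N<\infty$.

(A2) The function $(a,b)\mapsto F\{x:a'x\ge b\}$ is continuous for $a\ne0$. Where its value lies in $(0,1)$, it is $C^3$ and has a negative derivative in $b$.

(A3) All moments of $F$ are finite.

(A4) For all sufficiently small $t>0$, every boundary point of $D_t$ is regular.

THEOREM 1. *Under* (A1), *exactly one of the following holds.*

(i) *No halfspace with $F(H)\le1/2$ is slack. In this case $F$ is halfspace symmetric, and there is a bounded function $\psi$ such that $D(\cdot;F)$ and $\int\psi\,dF$ together determine $F$.*

(ii) *Some halfspace with $F(H)\le1/2$ is slack. In this case there is an infinite-dimensional linear space $\mathcal G$ of $C^\infty$ functions with the following property. For each $g\in\mathcal G$ and all sufficiently small $|\varepsilon|$, the function $f+\varepsilon g$ is a probability density whose depth equals $D(\cdot;F)$ at every point of $\mathbb R^d$.*

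*In particular, $F$ is not determined unless it is halfspace symmetric. When it is not halfspace symmetric, $g$ can be chosen to change the median of any given projection $u'X$.*

THEOREM 2. *Under* (A2)–(A4), *$F$ is determined. Under* (A2) *alone, $F$ is the only distribution with depth $D(\cdot;F)$ that agrees with $F$ outside a compact subset of $\{x:D(x;F)>0\}$.*

THEOREM 3. *There are distributions $F$ that are not determined and that have the following properties.*

(a) *$F$ has a positive $C^\infty$ density and satisfies* (A2) *and* (A4).

(b) *$F$ has a positive $C^\infty$ density and satisfies* (A2) *and* (A3).

(c) *$d=2$, and $F$ is absolutely continuous, has compact support and satisfies* (A3) *and* (A4).

*In* (b), *a second distribution with the same depth also has a positive $C^\infty$ density and all moments. In* (c), *it is also absolutely continuous with compact support.*

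REMARK 1. Case (i) of Theorem 1 is essentially the floating-body situation discussed in [16], and it is included to complete the dichotomy. In case (ii), the space $\mathcal G$ is infinite-dimensional. Hence the depth together with any finite list of expectations, such as moments, still fails to determine $F$.

REMARK 2. Depth is 1-Lipschitz in total variation. So Theorem 1 applies to any absolutely continuous distribution that is not halfspace symmetric, once it is contaminated by a sufficiently small amount of a $t$ distribution. On the other hand, finite Gaussian mixtures are dense among densities, and they are determined (Example 1).

**3. Proofs of the main results and auxiliary lemmas.** The first lemma identifies changes of $F$ that the depth does not register.

LEMMA 1. *Let $F$ and $G$ agree on all halfspaces outside a family $\mathcal U$. Suppose that for each $H\in\mathcal U$ and $x\in\partial H$ there is a halfspace $H'\notin\mathcal U$ with*

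$$x\in H'\qquad\text{and}\qquad F(H')\le\min\{F(H),G(H)\}.$$

*Then $D(\cdot;F)=D(\cdot;G)$. The hypothesis holds if, for some $\gamma>0$, every $H\in\mathcal U$ satisfies $s_F(H)\ge2\gamma$ and $|G(H)-F(H)|\le\gamma$.*

PROOF. By the hypothesis, both depths at $x$ equal $\inf\{F(H'):x\in H'\notin\mathcal U\}$. For the last assertion, choose $H'\ni x$ with $F(H')<D(x;F)+\gamma$. Then $s_F(H')<\gamma$, so $H'\notin\mathcal U$. Moreover, $F(H')\le F(H)-\gamma\le G(H)$. □

The second lemma produces such changes.

LEMMA 2. *Let $\chi\in C^\infty(S^{d-1})$ and a Schwartz function $w$ on $\mathbb R$ be real valued. Suppose that $\int p^jw(p)\,dp=0$ for $0\le j<k$, where $k>d$. Then there is a real $g\in C^\infty(\mathbb R^d)$, depending linearly on $w$, such that $|g(x)|\le C(1+|x|)^{-k}$, $\int g=0$ and*

$$\int_{H(u,p)}g(x)\,dx=\chi(u)w(p)-\chi(-u)w(-p)\qquad\text{for all }u,p.\tag{3.1}$$

*If all moments of $w$ vanish, then $g$ is a Schwartz function.*

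PROOF. Write $h(u,p)$ for the right side of (3.1) and $\hat w(\lambda)=\int e^{-i\lambda p}w(p)\,dp$. Define

$$M(\lambda u)=-i\lambda\{\chi(u)\hat w(\lambda)-\chi(-u)\hat w(-\lambda)\},\qquad \lambda\in\mathbb R,\ u\in S^{d-1}.$$

The right side is unchanged when $(\lambda,u)$ is replaced by $(-\lambda,-u)$. So $M$ is a well-defined function on $\mathbb R^d$, and $M(-\xi)=\overline{M(\xi)}$. It is smooth away from the origin, and all its derivatives decrease rapidly at infinity.

Since $\hat w$ vanishes to order $k$ at zero, $\partial^\alpha M(\xi)=O(|\xi|^{k+1-|\alpha|})$ near the origin for $|\alpha|\le k$. Thus $M\in C^k$, and every $\xi^\beta M(\xi)$ has integrable derivatives up to order $k$. The inverse Fourier transform $g$ of $M$ is therefore real and smooth, and $g$ and all its derivatives are $O((1+|x|)^{-k})$. Also $\int g=M(0)=0$.

The marginal of $g$ in direction $u$ has Fourier transform $\lambda\mapsto M(\lambda u)$, which is also the transform of $-\partial_ph(u,\cdot)$. Integration over $[p,\infty)$ gives (3.1). If all moments of $w$ vanish, $k$ is arbitrary. □

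PROOF OF THEOREM 1. Suppose first that $H(u_0,p_0)$ is slack and has probability at most $1/2$. Choose $t$ strictly between its probability and the supremum of the depth on it. The halfspace misses the compact set $D_t$ and has probability greater than $t$. Both properties persist under small changes of $(u_0,p_0)$. Since $f>0$, we may increase $p_0$ slightly and assume that the probability is less than $1/2$.

Hence there are $\gamma>0$, a cap $V$ about $u_0$ with $V\cap(-V)=\varnothing$, and an open interval $J\ni p_0$ such that

$$s_F(H(u,p))\ge2\gamma,\qquad F(H(u,p))\le\tfrac12-2\gamma\qquad(u\in V,\ p\in J).$$

The opposite halfspaces have probability at least $1/2+2\gamma$, so they also satisfy $s_F\ge2\gamma$. Let $\mathcal U$ consist of both families.

Fix $\chi$ supported in $V$ with $\chi(u_0)=1$, and fix an integer $k>\max(N,d)$. Let $w$ range over the $k$th derivatives of functions in $C_c^\infty(J)$. Lemma 2 maps this infinite-dimensional space linearly into $C^\infty(\mathbb R^d)$, and the map is injective by (3.1). Call its image $\mathcal G$.

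Let $g\in\mathcal G$. By (A1), $|g|\le Cf$, so $f+\varepsilon g$ is a density for small $|\varepsilon|$. By (3.1), the change in halfspace probabilities is zero outside $\mathcal U$, and it is at most $\gamma$ on $\mathcal U$ for small $|\varepsilon|$. Lemma 1 gives (ii).

If $F$ is not halfspace symmetric, its maximal depth is less than $1/2$. All halfspaces with probability close to $1/2$ then satisfy $s_F\ge2\gamma$ for some $\gamma>0$. The construction can thus be centered at any direction $u_0$, with $p_0$ the median of $u_0'X$. Choosing $w(p_0)\ne0$ changes that median.

Finally, suppose that no halfspace with probability at most $1/2$ is slack. Applied to a halfspace with probability $1/2$, this shows that the depth has supremum $1/2$. By upper semicontinuity and compactness of the regions, the supremum is attained at a point, which we take as the origin.

Let $G$ have the same depth as $F$. For $p>0$ and $H=H(u,p)$, we have $F(H)\le1/2$, so

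$$G(H)\ge\sup_{x\in H}D(x;G)=F(H).$$

Put $\psi(x)=\int_{S^{d-1}}\int_0^\infty I\{u'x\ge p\}e^{-p}\,dp\,du$. If $\int\psi\,dG=\int\psi\,dF$, the last inequality is an equality for almost all $(u,p)$ with $p>0$. Using $u$ and $-u$, we find that $F$ and $G$ have the same projection in almost every direction. Their characteristic functions therefore coincide. □

We turn to Theorem 2. Call $H(u,p)$ *tangent at level $t$* if its boundary contains a regular boundary point of $D_t$ whose outer normal is $u$. The next lemma is the observation behind [10].

LEMMA 3. *Let $F$ satisfy* (A2), *and let $G$ have the same depth as $F$. A halfspace $H$ that is tangent at level $t$ has $F(H)=t$. If $\mathcal O$ is an open family of tangent halfspaces, then $G(H)=F(H)$ for all $H\in\mathcal O$.*

PROOF. Let $H=H(u,u'z)$, with $z$ a regular boundary point of $D_t$. Then $G(H)\ge D(z;G)\ge t$.

The points $z_j=z+u/j$ lie outside $D_t$, so there are halfspaces $H_j=H(u_j,u_j'z_j)$ with $G(H_j)<t$. Each $H_j$ misses $D_t$. Hence every limit point of $u_j$ is an outer normal at $z$, and $u_j\to u$. Fatou's lemma gives

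$$G(\operatorname{int}H)\le t\le G(H).$$

The same holds for $F$, which gives no mass to hyperplanes. So $F(H)=t$. If $H(u,p)\in\mathcal O$, then for small $\eta>0$,

$$F(H(u,p))\le G(H(u,p))\le G(\operatorname{int}H(u,p-\eta))\le F(H(u,p-\eta)).$$

Let $\eta\to0$. □

Write $h_K(u)=\max_{x\in K}u'x$. The following local support theorem is a version of the argument in [18].

LEMMA 4. *Let $\sigma\ne0$ be a finite signed measure with compact support, and let $K$ be the convex hull of its support. Then $\sigma$ cannot vanish on all halfspaces near $H(u,h_K(u))$, for any $u$.*

PROOF. Suppose that it does. Since $\sigma$ also vanishes on halfspaces that miss $K$, there is $b<h_K(u)$ such that $\sigma\{x:a'x\ge p\}=0$ for all $p>b$ and all $a\in\mathbb R^d$ near $u$. Thus

$$\int\phi(a'x)\,d\sigma(x)=0$$

for every smooth $\phi$ that vanishes on $(-\infty,b]$.

Differentiating in $a$ at $u$ gives $\int x^\alpha\phi^{(|\alpha|)}(u'x)\,d\sigma(x)=0$. Each admissible function is a derivative, of any prescribed order, of another admissible function. So the compactly supported measure $\phi(u'x)\,d\sigma(x)$ has all moments zero, and it vanishes. Hence $\sigma$ vanishes on $\{u'x>b\}$, contrary to the definition of $K$. □

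Tangent halfspaces may form a small and complicated set, because the contours can have many corners. The next lemma shows that an open family of them nevertheless crosses the boundary of every convex set.

LEMMA 5. *Let $F$ satisfy* (A2). *Let $K\subset\{x:D(x;F)>0\}$ be compact and convex, with more than one point. Then there is a unit vector $u$ such that all halfspaces near $H(u,h_K(u))$ are tangent.*

PROOF. For $0<t<1$ and $a\ne0$, define $q(t,a)$ by $F\{x:a'x\ge q(t,a)\}=t$. By (A2) and the implicit function theorem, $q$ is $C^3$ and $\partial_tq<0$. It is positively homogeneous of degree one in $a$. The depth is continuous, and

$$D_t=\{x:a'x\le q(t,a)\text{ for all }a\ne0\}.$$

For unit vectors $u$ and $a$, put

$$\Gamma(t,u,a)=q(t,a)-a'\nabla q(t,u),$$

where $\nabla$ acts on the second argument. By Euler's identity, $\Gamma$ is the remainder in the first-order Taylor expansion of $q(t,\cdot)$ at $u$. We shall find $(t,u)$ and $\rho>0$ such that

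$$q(t,u)=h_K(u)\qquad\text{and}\qquad\Gamma(t,u,a)\ge\rho|a-u|^2\quad\text{for all }a\in S^{d-1}.\tag{3.2}$$

*Step 1: an interior point.* Let $x$ minimize the depth on $K$, and let $t_0=D(x;F)>0$. Then $K\subset D_{t_0}$.

If a point $z\in D_{t_0}$ satisfies $a'z=q(t_0,a)$ for some $a\ne0$, then $a$ minimizes $b\mapsto q(t_0,b)-b'z$. Hence $z=\nabla q(t_0,a)$, so there is at most one such point for each $a$. The midpoint $y$ of two distinct points of $K$ therefore satisfies $a'y<q(t_0,a)$ for all $a\ne0$.

Put $v=y-x$ and $\phi(a)=q(t_0,a)-a'x$ on $S^{d-1}$. Then $\phi\ge0$, and its zero set $Z$ is nonempty because the infimum defining $D(x;F)$ is attained. Also $\kappa:=\min_{a\in Z}(-a'v)>0$.

*Step 2: a ball inscribed near $x$.* For $r\downarrow0$, let

$$c_r=\min_{|a|=1}\{\phi(a)-ra'v\},$$

and let $u_r$ be a minimizer. Then $c_r\le r\kappa$, so

$$0\le\phi(u_r)\le r(\kappa+u_r'v).$$

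All limit points of $u_r$ thus lie in $Z$, and $\liminf(-u_r'v)\ge\kappa$. It follows that

$$\phi(u_r)=o(r),\qquad c_r/r\to\kappa.\tag{3.3}$$

The function $q(t_0,a)-a'(x+rv)-c_r|a|$ is nonnegative and vanishes at $u_r$. Consequently $\nabla q(t_0,u_r)=x+rv+c_ru_r$, and

$$\Gamma(t_0,u_r,a)\ge c_r(1-a'u_r)=\tfrac12c_r|a-u_r|^2.\tag{3.4}$$

*Step 3: moving inward until $K$ is reached.* Since $x\in K\subset D_{t_0}$,

$$0\le q(t_0,u_r)-h_K(u_r)\le\phi(u_r)=o(r).$$

For $t$ near $t_0$, the derivative $-\partial_tq$ is bounded away from zero on $S^{d-1}$. So there is $t_r\ge t_0$ with $q(t_r,u_r)=h_K(u_r)$ and $t_r-t_0=o(r)$.

The derivative $\partial_t\Gamma$ is the Taylor remainder of the $C^2$ function $\partial_tq(t,\cdot)$. Hence $|\partial_t\Gamma(t,u,a)|\le L|a-u|^2$ for $t$ near $t_0$ and a constant $L$. By (3.3) and (3.4), for small $r$,

$$\Gamma(t_r,u_r,a)\ge\{\tfrac12c_r-L(t_r-t_0)\}|a-u_r|^2\ge\tfrac14c_r|a-u_r|^2.$$

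This proves (3.2).

*Step 4: openness.* Fix such an $r$. We claim that the inequality in (3.2) holds, with some $\rho>0$, for all $(t,u)$ near $(t_r,u_r)$. Otherwise there are $(t_j,u_j)\to(t_r,u_r)$ and unit vectors $a_j\ne u_j$ with

$$\limsup_j\ \Gamma(t_j,u_j,a_j)/|a_j-u_j|^2\le0.$$

By continuity, $a_j\to u_r$. Along a subsequence, $(a_j-u_j)/|a_j-u_j|$ tends to a unit vector $e\perp u_r$, and the ratio tends to $\frac12e'\nabla^2q(t_r,u_r)e$. This limit is at least $c_r/4$ by Step 3, a contradiction.

For such $(t,u)$, put $z=\nabla q(t,u)$. The ball with center $z-2\rho u$ and radius $2\rho$ has support function $a'z+\rho|a-u|^2\le q(t,a)$ on $S^{d-1}$. So it lies in $D_t$. It contains $z$, and $u'z=q(t,u)$. Therefore $z$ is a regular boundary point of $D_t$ with normal $u$.

Thus $H(u,q(t,u))$ is tangent. Since $\partial_tq<0$, these halfspaces fill a neighborhood of $H(u_r,h_K(u_r))$. □

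PROOF OF THEOREM 2. Let $G$ have the same depth as $F$, and put $\sigma=G-F$.

We prove the second assertion first. Suppose that $\sigma\ne0$ has compact support in the convex set $\{D(\cdot;F)>0\}$. Let $K$ be the convex hull of the support. As $\sigma$ has total mass zero, $K$ has more than one point. By Lemmas 3 and 5, $\sigma$ vanishes on all halfspaces near some $H(u,h_K(u))$. This contradicts Lemma 4.

Now assume (A3) and (A4) as well. Choose $t_1>0$ so that $D_t$ is nonempty and has only regular boundary points for $t\le t_1$. For these $t$, every $H(u,h_{D_t}(u))$ is tangent at level $t$. By Lemma 3, it has $F$-probability $t$.

It follows that all halfspaces in the open family $\{H:0<F(H)<t_1\}$ are tangent, and $\sigma$ vanishes on them. By monotonicity, $G(H)=0$ whenever $F(H)=0$. Hence $\sigma(H)=0$ for every halfspace that misses $D_{t_1}$. In particular, the coordinates have the same tails under $G$ as under $F$, so $G$ has all moments.

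Helgason's theorem ([8], Chapter I, Theorem 2.6 and Corollary 2.8) states the following. If a continuous function on $\mathbb R^d$ is $O(|x|^{-k})$ for every $k$ and integrates to zero over each hyperplane that misses a compact convex set, then it vanishes outside that set.

Convolve $\sigma$ with a smooth probability density supported in the ball of radius $\eta$. The result decreases rapidly, since $|\sigma|$ has all moments. It integrates to zero over every halfspace that misses the closed $\eta$-neighborhood of $D_{t_1}$, and hence over every such hyperplane. So it vanishes outside that neighborhood.

Letting $\eta\to0$ shows that $\sigma$ is supported in $D_{t_1}$. The second assertion now gives $\sigma=0$. □

**4. Applications and examples.** Examples 1 and 2 apply the theorems to familiar models. Examples 3–5 prove Theorem 3. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $T_\nu$ for the univariate $t$ distribution function. The symbol $\kappa_0$ denotes a radial $C^\infty$ probability density that is positive exactly on the open unit ball.

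EXAMPLE 1 (Gaussian mixtures). Let $F$ be a mixture of the laws $N(\mu,\Sigma)$, with mixing measure supported in a compact set of pairs $(\mu,\Sigma)$ with $\Sigma$ positive definite. Conditions (A2) and (A3) are clear. To verify (A4), we show that $\Psi(a)=F\{x:a'x\ge1\}$ is strictly convex near the origin.

Consider one component, and take $\Sigma=I$ by a linear change of variables. With $r=|a|$ and $n=a/r$, we have $\Psi=1-\Phi(s)$, where $s=(1-a'\mu)/r$. As $r\to0$,

$$\nabla s=-n/r^2+O(r^{-1}),\qquad\nabla^2s=(3nn'-I)/r^3+O(r^{-2}).$$

For a unit vector $e$, the first relation gives $3(e'n)^2/r^3\le6r(e'\nabla s)^2+O(r^{-1})$. Hence, for small $r>0$,

$$\frac{e'\nabla^2\Psi\,e}{\varphi(s)}=s(e'\nabla s)^2-e'\nabla^2s\,e\ge(s-6r)(e'\nabla s)^2+r^{-3}-O(r^{-2})>0.$$

Also $\Psi$ is $C^1$ at the origin. The bounds are uniform over the components, so the mixture has a strictly convex $\Psi$ on some ball about the origin.

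For small $t$, the set $C_t=\{a:\Psi(a)\le t\}$ lies in that ball and is a strictly convex body. Its polar is $D_t$, since $\Psi(a)\le t$ is equivalent to $q(t,a)\le1$. The polar of a strictly convex body has only regular boundary points, which gives (A4).

COROLLARY 1. *Every finite mixture of nonsingular normal distributions is determined by its halfspace depth. So is the law of a bounded random vector plus independent nonsingular Gaussian noise.*

EXAMPLE 2 (Contamination by a $t$ distribution). Let $F=(1-\eta)N(0,I)+\eta\,t_\nu(\mu,I)$, where $0<\eta<1$, $\nu>0$ and $\mu\ne0$. Then (A1) holds. A center $c$ of halfspace symmetry would satisfy

$$(1-\eta)\{\Phi(u'c)-\tfrac12\}=\eta\{T_\nu(u'(\mu-c))-\tfrac12\}\qquad\text{for all }u\in S^{d-1}.$$

The two sides have the same sign, so $c=\lambda\mu$ with $0<\lambda<1$. We obtain

$$(1-\eta)\{\Phi(\lambda s)-\tfrac12\}=\eta\{T_\nu((1-\lambda)s)-\tfrac12\}$$

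for $|s|\le|\mu|$, and then for all $s$ by analyticity. This is impossible, because the derivatives of the two sides decay at different rates.

COROLLARY 2. *No distribution in Example 2 is determined by its halfspace depth.*

EXAMPLE 3 [Theorem 3(a)]. Let $F=\frac23t_\nu(0,I)+\frac13\kappa_0(\cdot-\mu)$. It satisfies (A1) and (A2). Halfspaces of small probability miss the second component, so the outer contours are spheres and (A4) holds.

As in Example 2, halfspace symmetry would require

$$2\{T_\nu(\lambda s)-\tfrac12\}=K_0((1-\lambda)s)-\tfrac12,\qquad0\le s\le|\mu|,$$

for some $0<\lambda<1$, where $K_0$ is the marginal distribution function of $\kappa_0$. Then $T_\nu(\lambda|\mu|)\le3/4$, so $(1-\lambda)|\mu|>1$ when $|\mu|$ is large. For $s$ near $|\mu|$, the right side is then constant while the left side is strictly increasing. So $F$ is not halfspace symmetric for large $|\mu|$, and Theorem 1 applies.

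EXAMPLE 4 [Theorem 3(b)]. We concentrate half of the mass near a parabola. This makes all remote halfspaces in a fixed cap of directions slack.

*The perturbation.* Stieltjes's function

$$w(p)=e^{-(\log p)^2}\sin(2\pi\log p)\,I\{p>0\}$$

is a Schwartz function, and the substitution $p=e^s$ shows that all its moments vanish. Fix $\chi\ne0$ supported in $V=\{u\in S^{d-1}:u_1\ge2^{-1/2}\}$. For $R=1,2,\ldots$, let $g_R$ be the Schwartz function that Lemma 2 associates with $\chi$ and $w_R=w(\cdot-R)$.

By summing envelopes with small weights, we obtain a positive, nonincreasing, rapidly decreasing function $\beta$ on $[0,\infty)$ and constants $C_R$ such that

$$|g_R(x)|\le C_R\beta(|x|),\qquad|w_R(p)|\le C_R\beta(p)\qquad\text{for all }R.$$

Let $b$ be the convolution of $\kappa_0$ with the density proportional to $\beta((|x|-1)_+)$. Then $b(x)\ge c\beta(|x|)$, and $\tau(r)=\int_{|x|\ge r}b$ decreases rapidly.

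*The distribution.* Choose a nondecreasing function $\theta$ with $1\le\theta(y)\le1+\log y$ and $\theta(y)\to\infty$. Let it grow so slowly that $y^{-\theta(y)}\ge y^2\{\tau(y/4)+\beta(y)\}$ for large $y$. Let $Y\ge1$ have tail

$$T(y)=P(Y>y)=\exp\Big\{-\int_1^y\theta(r)\,dr/r\Big\}\ge y^{-\theta(y)}.$$

Then $Y$ has all moments. As $y\to\infty$,

$$\tau(y/4)+\beta(y)=o(T(y)/y),\qquad T(y\pm2y^{3/4})\sim T(y),\tag{4.1}$$

and, since $\theta\ge1$,

$$T(y+1)-T(y+2)\ge(1-o(1))\,T(y)/y.\tag{4.2}$$

Put $\gamma(y)=(y^2,y,0,\ldots,0)'$. Let $F$ be the equal mixture of $b$ and the law of $\gamma(Y)+B$, where $B$ has density $\kappa_0$ and is independent of $Y$. Then $F$ is the convolution of $\kappa_0$ with a law that has all moments, and its density $f$ is positive. So $f\in C^\infty$, and (A2) and (A3) hold.

*Slack halfspaces.* For $u\in V$ and large $p$, write $H=H(u,p)=\{\ell\ge0\}$, where

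$$\ell(x)=x_1+sx_2+\tilde s'(x_3,\ldots,x_d)'-p/u_1,\qquad s^2+|\tilde s|^2\le1.$$

Let $y>0$ solve $y^2+sy=p/u_1$, so that $y\asymp\sqrt p$. All estimates below are uniform in $u\in V$. Define

$$\ell_1(x)=\tfrac12\{y^{3/2}-x_1+2yx_2-y^2\},\qquad\ell_2=\ell-\ell_1,\qquad H_i=\{\ell_i\ge0\}.$$

Then $H\subset H_1\cup H_2$. For large $y$, we have $|\nabla\ell_i|\sim y$ and $\ell_i(0)\sim-y^2/2$. So $H_i$ misses the ball of radius $y/4$ about the origin. Its normal is close to the second coordinate axis, and hence lies outside $V\cup(-V)$.

With $\delta=Y-y>-y$, the three functions take the following values at $\gamma(Y)$:

$$\ell=\delta^2+(2y+s)\delta,\qquad\ell_1=\tfrac12(y^{3/2}-\delta^2),\qquad\ell_2=\tfrac32\delta^2+(2y+s)\delta-\tfrac12y^{3/2}.$$

Adding $B$ changes $\ell$ by at most $\sqrt2$, and it changes each $\ell_i$ by at most $2y$. For large $y$, we conclude the following.

- The point $\gamma(Y)+B$ lies in $H$ if $\delta\ge1$.
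- It can lie in $H_1$ only if $|\delta|\le2y^{3/4}$.
- It can lie in $H_2$ only if $\delta>2$, because $\frac32\delta^2+(2y+s)\delta\le4y+8$ for $-y<\delta\le2$.

By (4.1),

$$2F(H)\ge T(y+1),\qquad2F(H_1)=o(T(y)),\qquad2F(H_2)\le T(y+2)+o(T(y)/y).$$

By (4.2), there is an integer $R$ such that, for all $u\in V$ and $p\ge R$,

$$\max\{F(H_1),F(H_2)\}\le F(H)-\frac{T(y)}{4y},\qquad F(H)\le\frac14,\qquad y\le p.\tag{4.3}$$

*Conclusion.* Let $\mathcal U$ consist of these halfspaces and their opposites, and let $G$ have density $f+\varepsilon g_R$. For small $\varepsilon>0$, this density is positive and smooth and has all moments. By (3.1), $G$ agrees with $F$ on halfspaces outside $\mathcal U$. On $H$ and on its opposite, the two differ by at most $\varepsilon C_R\beta(y)$. By (4.1), this is at most $T(y)/(4y)\le1/4$ for small $\varepsilon$.

We check the hypothesis of Lemma 1. For $x\in\partial H$, take $H'$ to be whichever of $H_1,H_2$ contains $x$, and use (4.3). The opposite of $H$ has probability at least $1/2$ under both laws. For it, take $H'$ to be the lighter of the two halfspaces through $x$ whose normals lie along the second coordinate axis. Thus $F$ and $G$ are distinct and have the same depth.

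EXAMPLE 5 [Theorem 3(c)]. Identify $\mathbb R^2$ with $\mathbb C$, and put $b_j=e^{2\pi ij/3}$ for $j=0,1,2$. We arrange that, near the origin, only lines through the points $b_j$ affect the depth. It is harmless to work with an unnormalized measure.

*The distribution.* Let $W_0$ be the law of $1+SU$, where $S$ is uniform on $(0,1)$ and $U$ is independent of $S$ and uniform on the disc with center $-i/10$ and radius $1/20$. This law is absolutely continuous and lives on a small wedge with tip $b_0$, pointing downward. If a halfplane $H$ contains $b_0$ at distance $e\le1$ from its boundary, then

$$W_0(H)\ge e.\tag{4.4}$$

Let $W_j$ be the image of $W_0$ under multiplication by $b_j$. Let $\Lambda$ have density

$$I\{|x|\le3\}-\rho(|x|)\cos(3\arg x-\pi/4),$$

where $\rho\ne0$ is smooth, $0\le\rho\le1/2$, and $\rho$ is supported in $(1/2,1)$. Put $F=\Lambda+M(W_0+W_1+W_2)$, with $M$ large. This measure is invariant under rotation by $2\pi/3$. Its outer contours are circles, so (A3) and (A4) hold.

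Let $H_x(\psi)=\{z:\operatorname{Im}(e^{-i\psi}(z-x))\ge0\}$. Direct integration gives

$$\Lambda(H_0(\psi))=9\pi/2+A\sin(3\psi-\pi/4),\qquad A>0.\tag{4.5}$$

For $|\psi|\le\pi/3$, the halfplane $H_0(\psi)$ contains the wedge at $b_1$, and $H_0(0)$ gives no mass to the other two wedges. For $0<\psi\le\pi/3$, the value in (4.5) exceeds its value at zero. For $-\pi/3\le\psi<0$, the gain from (4.4) is at least $M|\psi|/2$, which exceeds the possible loss $3A|\psi|$ in (4.5). So $F(H_0(\psi))$ attains its minimum $m_0$ exactly at the three angles $2\pi j/3$.

Put $\psi_j(x)=\arg(b_j-x)$. We claim that there are $r_0,c>0$ such that, whenever $|x|\le r_0$, each $\psi$ satisfies

$$F(H_x(\psi))\ge F(H_x(\psi_j(x)))+c\,|\psi-\psi_j(x)|\tag{4.6}$$

for some $j$, where angles are taken modulo $2\pi$. Away from the three minimizing angles, this follows by continuity. By symmetry, it remains to consider $(x,\psi)$ near $(0,0)$.

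There $W_1(H_x(\psi))=1$, $W_2(H_x(\psi))=0$ and $W_0(H_x(\psi_0(x)))=0$. The function $\Lambda(H_x(\psi))$ is $C^1$, with $\psi$-derivative close to $3A/\sqrt2$. This gives (4.6) for $\psi\ge\psi_0(x)$. For $\psi<\psi_0(x)$, the gain from (4.4) is at least $M|\psi-\psi_0(x)|/2$, and it again dominates the loss.

Next, a point with $|x|>r_0$ lies in one of the three halfplanes

$$H_j^*=\{z:\operatorname{Im}(\bar b_jz)\ge r_0/2\},$$

and $F(H_j^*)\le m_0-2\gamma$ for some $\gamma>0$. Choose $r_1<r_0/2$ so small that every halfplane whose boundary meets the disc $B_1=\{|x|\le r_1\}$ has mass at least $m_0-\gamma$.

*The perturbation.* We use a switching component, a standard device in tomography [4]. On the open triangle $b_0b_1b_2$, let $P_j$ multiply the $j$th barycentric coordinate by a fixed number slightly greater than one and then renormalize. These maps commute, their product is the identity, and $P_j$ moves points along lines through $b_j$.

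Let $\omega$ be the uniform law on a very small disc about the origin. With the maps acting by push-forward, put

$$\sigma=(I-P_0)(I-P_1)(I-P_2)\,\omega=\sum_j(P_j^{-1}-P_j)\,\omega.$$

With suitable choices, the six terms have disjoint supports inside $B_1$. So $\sigma\ne0$, it has a bounded density, and its total mass is zero. It vanishes on every halfplane whose boundary passes through some $b_j$. Therefore, for $|x|\le r_0$ and each $j$,

$$|\sigma(H_x(\psi))|\le C|\psi-\psi_j(x)|.\tag{4.7}$$

*Conclusion.* Let $G=F+\varepsilon\sigma$, which is a positive measure for small $\varepsilon$. Let $\mathcal U$ consist of the halfplanes whose boundary meets $B_1$ and contains none of the $b_j$. Then $G$ agrees with $F$ on halfplanes outside $\mathcal U$.

Let $H\in\mathcal U$ and $x\in\partial H$. If $|x|\le r_0$, take $H'=H_x(\psi_j(x))$ and use (4.6) and (4.7). If $|x|>r_0$, take $H'=H_j^*$ with $x\in H_j^*$. For small $\varepsilon$, the hypothesis of Lemma 1 holds in both cases. So $F$ and $G$ have the same depth, and Theorem 3 is proved.

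**5. Power properties of depth-based tests.** Let $F_m$ and $G_n$ be the empirical distributions of independent samples from $F$ and $G$. A natural omnibus statistic for $H_0:F=G$ is

$$\Delta_{m,n}=\sup_x|D(x;F_m)-D(x;G_n)|.$$

Halfspaces form a Vapnik–Chervonenkis class, so $E\sup_H|F_m(H)-F(H)|\le C_dm^{-1/2}$ for every $F$; see [3]. Consequently,

$$E\Big|\Delta_{m,n}-\sup_x|D(x;F)-D(x;G)|\Big|\le C_d(m^{-1/2}+n^{-1/2}).\tag{5.1}$$

Consider the test that rejects when $\Delta_{m,n}>C_d(m^{-1/2}+n^{-1/2})/\alpha$. By Markov's inequality, its rejection probability is at most $\alpha$ whenever the two depths agree. It tends to one as $m,n\to\infty$ whenever they differ.

The Liu–Singh test instead estimates the quality index

$$Q(F,G)=P\{D(X;F)\le D(Y;F)\},\qquad X\sim F,\ Y\sim G\text{ independent}.$$

Its symmetrized version [5] uses both $Q(F,G)$ and $Q(G,F)$.

COROLLARY 3. (i) *If $F$ satisfies* (A2)–(A4), *in particular if it is a finite Gaussian mixture, then the $\Delta$ test is consistent against every $G\ne F$.*

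(ii) *Let $F$ satisfy* (A1) *and not be halfspace symmetric. Then there are alternatives $G\ne F$ against which the $\Delta$ test has power at most $\alpha$ at all sample sizes, and for which $Q(F,G)=Q(G,F)=1/2$.*

(iii) *Suppose in addition that $F$ is invariant under reflection in a hyperplane, as in Example 2. Then $G$ can be chosen so that the pair $(D(Z;F),D(Z;G))$ has the same distribution under $Z\sim F$ as under $Z\sim G$.*

PROOF. Part (i) follows from Theorem 2 and (5.1).

For (ii), note that a point of depth $t$ lies on the boundary of a halfspace of probability $t$. Since $f>0$, points just inside that halfspace have smaller depth. So $\{D(\cdot;F)=t\}\subset\partial D_t$, which is a null set. Hence $D(X;F)$ has a continuous distribution, and

$$R(y)=P\{D(X;F)\le D(y;F)\}$$

satisfies $\int R\,dF=1/2$. Choose a nonzero $g\in\mathcal G$ with $\int Rg=0$, and let $G$ have density $f+\varepsilon g$. The depths agree, so $Q(F,G)=1/2$ and $Q(G,F)=1-Q(F,G)=1/2$. The power bound follows from (5.1).

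For (iii), translate so that the reflection $O$ is linear. In the proof of Theorem 1, center the construction at a median hyperplane whose normal satisfies $Ou_0\ne\pm u_0$, and take the cap $V$ small. Then $\tilde g=g-g\circ O$ is nonzero by (3.1). It changes only halfspaces with probability close to $1/2$, so Lemma 1 applies to $f+\varepsilon\tilde g$. The common depth is invariant under $O$, while $\tilde g$ changes sign. Thus $\tilde g$ integrates to zero over every region $D_t$. □

In case (iii), the two populations have the same depth contours and the same mass inside each contour, and their population DD-plots are identical. No functional of these quantities can distinguish them. The power study in [21] used normal mixtures, all of which fall under (i). Replacing the contaminating normal component by an off-center $t$ distribution, as in Example 2, moves the model to (ii) and (iii).

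**6. Concluding remarks.** Halfspace depth fixes the probabilities of the halfspaces tangent to its contours, and it gives only lower bounds for the others. Under a power tail, the resulting freedom can always be used, even when it is confined to a small family of nearly halving hyperplanes. When all moments exist and the outer contours are smooth, the depth fixes the tails. For smooth projections, Lemma 5 then carries uniqueness inward past every corner.

Some cases are not settled here.

- Theorems 1 and 2 do not cover densities whose tails are heavy in some directions and light in others.
- In case (i) of Theorem 1, we do not decide when the additional expectation can be omitted if the contours have corners.
- The density in Example 5 is unbounded. We do not know whether two distinct $C^\infty$ densities with compact support can have the same halfspace depth.
- The arguments rely on the infimum in the definition of halfspace depth, and they do not apply to simplicial depth.
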